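# Symbolic Semantics without Well-Foundedness via Limit-Normalized Coalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonchi and Montanari proved that saturated coalgebras are isomorphic to normalized ones, which have no redundant transitions. They assume that there are countably many contexts and that domination between transitions is well founded in every algebra. We remove both hypotheses by allowing limits of transitions. The resulting normal form agrees with theirs whenever theirs loses no information.

We then give necessary and sufficient conditions, in terms of contexts and inference rules, for limits to be dispensable and for normal forms to be independent. We do so both for all coalgebras and for the final coalgebra alone. The latter case rests on a description of the algebras that embed in the final coalgebra. It yields the original theorem, on the appropriate category of algebras, under a strictly weaker hypothesis that cannot be weakened further.

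## Introduction

Two states of an interactive system are *saturated bisimilar* when they match each other's moves in every context, at every stage of a computation. Most of these moves follow from others by inference rules. A *symbolic semantics* retains only enough moves to infer the rest [4].

Bonchi and Montanari [6] gave a coalgebraic account of this idea. A *saturated* coalgebra records all the transitions, while a *normalized* one records only those that no other transition dominates. Their Isomorphism Theorem says that the two categories are isomorphic. Hence saturated bisimilarity has canonical representatives without redundancy.

The theorem assumes *normalizability*: no algebra of states contains an infinite descending chain of transitions. This already fails for an action enabled after any delay greater than 1. No delay is minimal, so normalization erases the action.

We first prove an Isomorphism Theorem with neither normalizability nor countability (Theorem 3.6). It uses *limit transitions*, of which the guard "delay $>1$" is an example. In the resulting normal forms, no member follows from another.

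Two further properties are desirable. A normal form is *ordinary* if it needs no proper limits. It is *independent* if no member follows from all the others together. Neither property holds in general, and Theorem 5.4 determines exactly when each does:

| Normal forms are | in all coalgebras iff | in the final coalgebra iff |
|---|---|---|
| ordinary | there is no strict chain | there is no observably strict chain |
| independent | there is no strict tree | there is no observably strict tree |

Chains and trees are diagrams of inference rules, and the conditions mention no transition system. No other notion of symbolic transition gives unique independent representations when limit transitions fail to (Proposition 3.4).

The right column is the harder one, because an obstruction present in some algebra may disappear modulo bisimilarity. We settle it by finding exactly which identifications of states the rules force (Theorem 4.3). As a consequence, the theorem of [6] holds with ordinary transitions, over the algebras in which these identifications have been made, if and only if there is no observably strict chain (Theorem 5.5). This condition is strictly weaker than normalizability. For reactive systems, all four conditions in the table coincide (Theorem 5.6).

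Section 1 presents three running examples and Section 2 recalls the framework. Sections 3–5 contain the results above, and Section 6 relates them to minimization. The proofs are collected in the appendices.

**Previous works.** The framework comes from [4, 6] and the minimization algorithm from [5]. Its adaptation to concurrent constraint programming [1] also assumes well-foundedness. We know of no earlier version of the Isomorphism Theorem that avoids this assumption. Our order-theoretic tools have antecedents in [2, 7, 10], and our test for chains follows Bass [3] and Isbell [8]. Section 7 gives the details.

## 1. Three Clocks

In these examples contexts are numbers, composed by addition, and $p\cdot d$ is the state $p$ with its clock advanced by $d$. A rule $(d,e)$ says that $p\to x$ entails $p\cdot d\to x\cdot e$. A saturated transition of $p$ is a pair $(c,x)$ with $p\cdot c\to x$. By the rule $(d,e)$, it derives $(c+d,\,x\cdot e)$.

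**The resetting clock.** Contexts are the nonnegative rationals, and the rules are all the pairs $(d,0)$. Take states $p_s$ with $p_s\cdot d=p_{s+d}$, and an inert state $\mathbf 0$ fixed by all contexts. Let $p_s\to\mathbf 0$ exactly when $s>1$. The saturated transitions of $p_0$ are the pairs $(c,\mathbf 0)$ with $c>1$. Each is dominated by another, so deleting the dominated ones confuses $p_0$ with $\mathbf 0$. The natural symbolic description of $p_0$ is the single guard $c>1$.

**The running clock.** Contexts are as before, and the rules are all the pairs $(d,d)$. Take states $x_w$, one for each binary word $w$, subject only to
$$x_{w0}\cdot 2^{-|w|-1}=x_w=x_{w1}\cdot 2^{-|w|-1}.$$
The transitions $(1+2^{-|w|},x_w)$ form an infinite binary tree, in which each child derives its parent. Every branch plays the role of a guard, yet every branch is covered by the others.

**The shifting clock.** Contexts are the integers, and the rules are the pairs $(d,e)$ with $d\le e$. Take the integers themselves as states. Then $(0,0),(0,-1),(0,-2),\dots$ is an infinite descending chain of transitions, so normalizability fails. We will see that no such chain survives modulo bisimilarity.

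## 2. Saturated Semantics

Fix a nonempty small category $\mathbf C$ of *sorts* and *contexts*, and a nonempty set $O$ of observations. Composition is written $c;d$, in diagrammatic order. Fix any infinite cardinal $\lambda$ that bounds the number of contexts and of observations. A set is *$\lambda$-small* if it has at most $\lambda$ elements. The countable setting of [6] is the case $\lambda=\aleph_0$; we bound $O$ as well, so that saturation respects the bound.

An *algebra* is a functor $X:\mathbf C\to\mathbf{Set}$, and homomorphisms are natural transformations. We write $x\cdot c$ for the action of a context and $x\cdot\mathbf C$ for the subalgebra generated by $x$. The free algebra on a generator of sort $j$ is $\mathrm{Fr}_j=\mathbf C[j,-]$, generated by $id_j$.

A *rule*
$$(d,e):(i,o,j)\to(i',o',j')$$
consists of contexts $d:i\to i'$ and $e:j\to j'$. It states that $p\xrightarrow{o}x$ entails $p\cdot d\xrightarrow{o'}x\cdot e$, for $p$ of sort $i$ and $x$ of sort $j$. We fix an arbitrary set of rules and let $\Phi$ be its closure under identities and composition.

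**Definition 2.1 (Derivation).** A *label* of sort $k$ is a triple $(c,o,j)$, where $c:k\to i$ is a context, $o\in O$, and $j$ is a sort. A *step* from $(c,o,j)$ to $(c',o',j')$ is a rule $(d,e):(i,o,j)\to(i',o',j')$ of $\Phi$ with $c;d=c'$.

A *transition* over $X$ with label $(c,o,j)$ is a triple $(c,o,x)$ with $x\in X_j$. We write $(c,o,x)\vdash(c',o',x')$ if some step $(d,e)$ between the two labels satisfies $x\cdot e=x'$.

The relation $\vdash$ is a preorder, and we read $s\vdash t$ as "$s$ is below $t$". Two transitions are *equivalent* if each is below the other. We say that $s$ *dominates* $t$ if $s\vdash t$ and $t\nvdash s$. The upward closure of a set $B$ is ${\uparrow}B$, and $B$ is *saturated* if $B={\uparrow}B$.

A homomorphism $h$ acts on the last component of transitions. It preserves $\vdash$, satisfies $h({\uparrow}B)={\uparrow}h(B)$, and reflects $\vdash$ if it is injective.

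**Definition 2.2 (Saturated Functor).** Let $\mathbf S(X)_k$ consist of the $\lambda$-small saturated sets of transitions of sort $k$ over $X$. Contexts and homomorphisms act by
$$A\cdot a=\{(c,o,x)\mid (a;c,o,x)\in A\},\qquad \mathbf S(h)(A)=h(A).$$

Given a coalgebra $\alpha:X\to\mathbf S(X)$, write $p\xrightarrow{o}x$ when $(id,o,x)\in\alpha(p)$, and call $x$ a *successor* of $p$. Then
$$\alpha(p)=\{(c,o,x)\mid p\cdot c\xrightarrow{o}x\}.$$
Thus coalgebras are exactly the transition relations on algebras that obey $\Phi$ and have at most $\lambda$ moves per state. Any system obeying $\Phi$ is covered by a suitable choice of $\lambda$. Coalgebra morphisms are the homomorphisms that preserve and reflect moves. *Saturated bisimilarity* $\sim$ is the largest sort-preserving bisimulation closed under contexts.

**Proposition 2.3.** There is a final $\mathbf S$-coalgebra $(Z,\zeta)$. The map $\zeta$ is an isomorphism, and the kernel of each final morphism is $\sim$.

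We call the elements of $Z$ *behaviours*.

We now recall the normalization of [6]. Let $\min B$ be the set of transitions equivalent to some member of $B$ that is not dominated within $B$. Note that $\min{\uparrow}B=\min B$. Let $\mathbf N(X)_k$ consist of the $\lambda$-small sets $M$ of transitions of sort $k$ with $M=\min M$, and put
$$M\cdot a=\min(({\uparrow}M)\cdot a),\qquad \mathbf N(h)(M)=\min h(M).$$
The rules are *normalizable* if no algebra has an infinite descending chain for domination. The Isomorphism Theorem [6, Section 7.3] states that, in the countable normalizable case, $\min:\mathbf S\Rightarrow\mathbf N$ is a natural isomorphism. Consequently $\mathbf{Coalg_S}\cong\mathbf{Coalg_N}$.

## 3. Coalgebraic Symbolic Semantics

### 3.1. Limit Transitions

A set of transitions is *directed* if it is nonempty and contains a common lower bound of any two of its members.

**Definition 3.1 (Limit Transition).** A *limit transition* is a directed member of $\mathbf S(X)_k$. It is *ordinary* if it has the form ${\uparrow}t$ for a transition $t$.

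A *cover* of $A$ is a set of saturated sets whose union is $A$. It is *independent* if none of its members is contained in the union of the others.

For the resetting clock, the limit transitions are the guards $c\ge r$ and $c>r$, with $r\ge 0$ real, each paired with a target state.

The first candidate for a normal form of $A$ is the set of all maximal limit transitions contained in $A$. This can contain proper limits even when $A={\uparrow}\min A$, so we select among them.

**Definition 3.2 (Normal Form).** Let $A\in\mathbf S(X)_k$. A transition $t\in A$ is *unbranched* if the set $A_t=\{s\in A\mid s\vdash t\}$ is directed. In that case the limit transition $F_t={\uparrow}A_t$ is called *essential*. Let $\mathrm{Ess}(A)$ be the set of essential limit transitions.

The *normal form* $\mathrm{nf}(A)$ consists of $\mathrm{Ess}(A)$, together with those maximal limit transitions $F\subseteq A$ that are not contained in $\bigcup\mathrm{Ess}(A)$. It is *ordinary* if all its members are.

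**Lemma 3.3.** Let $A\in\mathbf S(X)_k$.

1. The set $\mathrm{nf}(A)$ covers $A$, and none of its members contains another.
2. The set $\mathrm{Ess}(A)$ is independent. Any independent cover of $A$ by limit transitions equals both $\mathrm{Ess}(A)$ and $\mathrm{nf}(A)$.
3. The set $\mathrm{nf}(A)$ is ordinary iff $A={\uparrow}\min A$. In that case it is independent and equals $\{{\uparrow}t\mid t\in\min A\}$.

So $\mathrm{nf}$ is independent whenever possible, and it agrees with $\min$ whenever $\min$ loses no information. Moreover, the choice of limit transitions is forced.

**Proposition 3.4.** Let $\mathcal B$ be a family of nonempty members of $\mathbf S(X)_k$. Suppose that every member of $\mathbf S(X)_k$ has exactly one independent cover drawn from $\mathcal B$. Then $\mathcal B$ is the family of limit transitions.

### 3.2. Isomorphism Theorem

**Definition 3.5 (Limit-Normalized Functor).** Let $\mathbf L(X)_k$ consist of the sets $M$ of limit transitions of sort $k$ such that $\bigcup M$ is $\lambda$-small and $M=\mathrm{nf}(\bigcup M)$. Put
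$$M\cdot a=\mathrm{nf}\Big(\big(\textstyle\bigcup M\big)\cdot a\Big),\qquad \mathbf L(h)(M)=\mathrm{nf}\Big(\bigcup_{F\in M}h(F)\Big).$$

**Theorem 3.6 (Isomorphism).** For arbitrary $\mathbf C$, $O$ and $\Phi$, the construction $\mathbf L$ is an endofunctor and $\mathrm{nf}:\mathbf S\Rightarrow\mathbf L$ is a natural isomorphism. Hence
$$\mathbf{Coalg_S}\cong\mathbf{Coalg_L}$$
by an isomorphism that fixes carriers and morphisms. The category $\mathbf{Coalg_L}$ has a final object, and its final morphisms have kernel $\sim$.

On algebras without infinite descending chains of transitions, $\mathbf L$ coincides with $\mathbf N$, once ${\uparrow}t$ is identified with the equivalence class of $t$.

## 4. The Algebra of Behaviours

To decide which normal forms occur in $Z$, we need to know which algebras occur inside $Z$. Not all of them do, since the rules can force distinct states to be bisimilar.

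By a *family* we mean a choice of subsets $E_j\subseteq\mathbf C[j,j]$, one for each sort $j$.

**Definition 4.1 (Silent Contexts).** Let $E$ be a family, and let $y,y'$ be elements of sort $k$ in an algebra. Write $y\sqsubseteq_E y'$ if, for every label $(c,o,j)$ with $c:k\to i$, there is a rule $(d,e):(i,o,j)\to(i,o,j)$ in $\Phi$ such that
$$y\cdot c\cdot d=y'\cdot c\quad\text{and}\quad e\in E_j.$$
Write $y\approx_E y'$ if $y\sqsubseteq_E y'$ and $y'\sqsubseteq_E y$. Define a monotone operator on families by
$$\Psi(E)_j=\{e\in\mathbf C[j,j]\mid id_j\approx_E e\text{ in }\mathrm{Fr}_j\}.$$
The *silent* contexts are the members of its greatest fixed point $\mathrm{Sil}$. We write $\approx$ for $\approx_{\mathrm{Sil}}$. An algebra is *separated* if $y\approx y'$ implies $y=y'$ in it.

Informally, $y\sqsubseteq_E y'$ says that the rules oblige $y'$ to copy every move of $y$, up to a context from $E$ applied to the target.

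**Lemma 4.2.**

1. Homomorphisms preserve $\approx$. If $e$ is silent, then $x\approx x\cdot e$. If $y\approx y'$, then $y'\in y\cdot\mathbf C$.
2. If the silent contexts act as identities on $X$, then $\mathbf S(X)$ is separated.
3. The algebra $Z$ is separated.

Thus every homomorphism into $Z$ identifies $\approx$-related elements. The next theorem says that nothing else is forced, and that a single homomorphism keeps all other pairs apart.

**Theorem 4.3 (Embedding).** Every $\lambda$-small algebra $Y$ has a homomorphism $Y\to Z$ whose kernel is exactly $\approx$. In particular, $Y$ embeds in $Z$ iff it is separated.

**Corollary 4.4.** On every algebra $X$, the relation $\approx$ is a congruence and $X/{\approx}$ is separated. The functor $\mathbf S$ restricts to the full subcategory $\mathbf{Sep}$ of separated algebras, with the same final coalgebra. For every coalgebra on $X$, the quotient map is a morphism onto a coalgebra on $X/{\approx}$.

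Restricting to $\mathbf{Sep}$ therefore loses no behaviour.

## 5. The Exact Scope of Normalization

### 5.1. Chains and Trees

Let $K$ be either $\{0\}^*$, the *chain*, or $\{0,1\}^*$, the *tree*. We write $w\le v$ if $w$ is a prefix of $v$, and we index chains by natural numbers.

**Definition 5.1 (Pattern).** A *$K$-pattern* over $X$ is a collection $(t_w)_{w\in K}$ of transitions of one sort such that $t_v\vdash t_w$ iff $w\le v$.

**Lemma 5.2.** All members of $\mathbf S(X)$ have ordinary normal forms iff there is no chain pattern over $X$. All have independent normal forms iff there is no tree pattern over $X$.

We now eliminate the reference to $X$.

**Definition 5.3 (Diagram).** A *$K$-diagram* consists of labels $\ell_w=(c_w,o_w,j_w)$ of one sort, for $w\in K$, and a step $(d_{wa},e_{wa})$ from $\ell_{wa}$ to $\ell_w$ for each word $w$ and letter $a$.

Its *generic algebra* $U$ has generators $x_w$ of sort $j_w$, subject to the equations $x_{wa}\cdot e_{wa}=x_w$. The diagram is *strict* if the transitions $t_w=(c_w,o_w,x_w)$ form a $K$-pattern over $U$. It is *observably strict* if their images form a $K$-pattern over $U/{\approx}$.

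These notions depend only on $\mathbf C$, $O$ and $\Phi$. For chains they are explicit. Put $e_{N,n}=e_N;\dots;e_{n+1}$, with $e_{n,n}=id$. The algebra $U$ is the directed colimit of the free algebras $\mathrm{Fr}_{j_n}$, so
$$x_n\cdot u=x_m\cdot v\quad\text{iff}\quad e_{N,n};u=e_{N,m};v\ \text{ for some }N\ge n,m.\tag{1}$$
Hence a chain fails to be strict iff there are $n<N$ and a step $(d,g)$ from $\ell_n$ to $\ell_{n+1}$ with $e_{N,n};g=e_{N,n+1}$.

**Theorem 5.4 (Classification).**

1. All states of all coalgebras have ordinary normal forms iff there is no strict chain. They all have independent normal forms iff there is no strict tree.
2. All behaviours have ordinary normal forms iff there is no observably strict chain. They all have independent normal forms iff there is no observably strict tree.

### 5.2. Ordinary Normalization

We can now give the optimal hypothesis for the original functor.

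**Theorem 5.5.**

1. The construction $\mathbf N$ is an endofunctor on all algebras iff the rules are normalizable, iff there is no strict chain.
2. It is an endofunctor on $\mathbf{Sep}$ iff there is no observably strict chain.

When the respective condition holds, $\min:\mathbf S\Rightarrow\mathbf N$ is a natural isomorphism on the respective category. The two categories of coalgebras are then isomorphic, and $Z$ carries the final $\mathbf N$-coalgebra.

The shifting clock shows that the second condition is strictly weaker than the first. We saw that it is not normalizable. However, the rules $(e,e)$ and $(-e,-e)$ give $\Psi(\mathbb Z)=\mathbb Z$, so every context is silent. Contexts therefore act trivially on separated algebras. Over such an algebra, $(c,x)\vdash(c',x')$ iff $x=x'$. This relation is symmetric, so no chain is observably strict.

The resetting clock separates the two rows of the table. Over any algebra, $(c,x)\vdash(c',x')$ iff $c\le c'$ and $x=x'$. The delays $1+2^{-n}$ thus give an observably strict chain. There is no tree pattern, since two transitions below a third are comparable. So proper limits are needed, but all normal forms are independent.

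### 5.3. Reactive Systems

Following Leifer and Milner [9], consider a set $D$ of *reactive contexts*. We require that $D$ contain the identities, be closed under composition, and contain $g$ whenever it contains $d;g$.

Call $\Phi$ *reactive* if it consists of the identity rules and the rules
$$(d,d):(i,o,i)\to(i',o,i')\qquad(o\in O,\ \ d:i\to i'\text{ in }D).$$
The word calculus and the open nets of [6] have this form.

**Theorem 5.6 (Dichotomy).** Let $\Phi$ be reactive. If there is a strict chain, then there is an observably strict tree. Thus either all normal forms are ordinary, or some behaviour has no independent cover by limit transitions.

The running clock is reactive, and the delays $1+2^{-n}$ give a strict chain. It therefore has a behaviour with no independent cover by limit transitions. By Proposition 3.4, no other family of saturated sets gives every behaviour a unique independent cover either. Independence consequently cannot be added to Theorem 3.6.

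## 6. From Limit-Normalized Coalgebras to Symbolic Minimization

A *presentation* of $(X,\alpha)$ assigns to each state $p$ a cover $\beta(p)$ of $\alpha(p)$ by limit transitions. The sound and complete symbolic transition systems of [6] correspond to presentations by ordinary ones.

Let $P_0$ relate all states of the same sort. Given the congruence $P_n$ with quotient map $q_n$, let $P_{n+1}$ be the kernel of $p\mapsto\mathrm{nf}(q_n(\alpha(p)))$.

**Proposition 6.1.** For arbitrary $\mathbf C$, $O$ and $\Phi$, the following hold.

1. The congruences $P_n$ decrease and contain $\sim$. If $P_{n+1}=P_n$, then $P_n={\sim}$.
2. If $\beta(p)$ is finite and $h$ is a homomorphism, then $\mathrm{nf}(h(\alpha(p)))$ consists of the inclusion-maximal sets among the $h(F)$, for $F\in\beta(p)$. It is independent, and it is ordinary if $\beta(p)$ is.

For finite presentations, a refinement step thus maps the transitions into the current quotient and deletes those subsumed by another, as in [5, 6]. Taking $h$ to be the final morphism shows that a finitely branching symbolic system always has finite ordinary normal forms, whether or not its rules are normalizable.

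## 7. Conclusions and related works

Saturated bisimilarity has a normalized final semantics for every inference system. Chains are the only obstruction to ordinary normal forms, and binary trees are the only obstruction to independent ones. In the final coalgebra, the obstructions that matter are exactly those that survive the congruence $\approx$.

Our criteria are characterizations, not decision procedures. We also make no claim about the termination of partition refinement.

Representing closed sets by directed ones is classical in order theory. It is used for well-structured transition systems by Finkel and Goubault-Larrecq [7]. Essential limit transitions correspond to the essential primes of Niefield and Rosenthal [10]. The tree half of Lemma 5.2 is in substance a combination of their work with that of Ávila, Bezhanishvili, Morandi and Zaldívar [2], who identified the binary tree as the obstruction for Alexandroff spaces. We include a direct proof.

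Testing a chain condition on a colimit of free objects goes back to Bass [3] for modules and to Isbell [8] for monoid actions. The absence of strict chains is a version of Isbell's Condition (A), relative to labels and rules. These works do not concern final coalgebras. To our knowledge, Theorem 4.3 and the resulting criteria for behaviours are new.

## Appendix A. Proofs of Section 2

**Proof of Proposition 2.3.** This is the usual argument for bounded functors [11]. Saturated bisimulations between coalgebras are closed under converse, composition and union, and they include the graphs of morphisms. Hence $\sim$ is a congruence. The quotient by $\sim$ inherits the moves, the quotient map is a morphism, and bisimilar states of the quotient are equal.

Closing a state under contexts and successors produces a $\lambda$-small subcoalgebra. Take the sum of one representative of each isomorphism class of $\lambda$-small coalgebras, and let $Z$ be its quotient by $\sim$. Every state of every coalgebra is then bisimilar to exactly one state of $Z$. This assignment is a morphism with kernel $\sim$. It is the only morphism, since morphisms send states to bisimilar states. Finally, $\zeta$ is invertible by Lambek's lemma. ∎

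## Appendix B. Proofs of Section 3

Call a transition *private* to a member of a collection of sets if it belongs to no other member. Independence means that every member has a private transition. We use the following fact repeatedly.

$(*)$ *In a cover of $A$, if $t$ is private to $F$, then so is every $s\in A$ with $s\vdash t$.*

Indeed, $s$ lies in some member, and any member containing $s$ contains $t$.

**Proof of Lemma 3.3.** Let $t$ be unbranched, and let $F\subseteq A$ be a limit transition containing $t$. Each $u\in F$ has a common lower bound with $t$ in $F$, so $u\in F_t$. Thus $F\subseteq F_t$, and in particular $F_t$ is maximal.

(1) All members of $\mathrm{nf}(A)$ are maximal, so none contains another. The union of a nonempty chain of limit transitions inside $A$ is a limit transition. By Zorn's lemma, each $t\in A$ therefore lies in a maximal one. That one either belongs to $\mathrm{nf}(A)$ or is contained in $\bigcup\mathrm{Ess}(A)$. In both cases $t$ is covered.

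(2) Let $s,t$ be unbranched with $t\in F_s$. Then $F_s\subseteq F_t$, and equality follows from maximality. So $t$ is private to $F_t$ in $\mathrm{Ess}(A)$, which is therefore independent.

Now let $M$ be an independent cover by limit transitions, and let $t$ be private to $F\in M$. By $(*)$ we have $A_t\subseteq F$. Since $F$ is directed, $A_t$ is directed and $F={\uparrow}A_t$. Hence $M\subseteq\mathrm{Ess}(A)$. As $M$ covers $A$ and $\mathrm{Ess}(A)$ is independent, $M=\mathrm{Ess}(A)$. Since $\mathrm{Ess}(A)$ then covers $A$, it equals $\mathrm{nf}(A)$.

(3) Suppose $A={\uparrow}\min A$. Then $\{{\uparrow}t\mid t\in\min A\}$ is a cover in which $t$ is private to ${\uparrow}t$, and (2) applies. Conversely, if ${\uparrow}t$ is a maximal limit transition in $A$, then $t\in\min A$. So if $\mathrm{nf}(A)$ is ordinary, (1) gives $A={\uparrow}\min A$. ∎

**Proof of Proposition 3.4.** Suppose that $G\in\mathcal B$ contains transitions $t,u$ with no common lower bound in $G$. Put
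$$V_1=\{s\in G\mid s\vdash t\},\quad G_1={\uparrow}V_1,\quad V_2=G\setminus G_1,\quad G_2={\uparrow}V_2.$$
Then $t\in V_1$, $u\in V_2$ and $G=G_1\cup G_2$. Clearly $V_2\cap G_1=\emptyset$. Also $V_1\cap G_2=\emptyset$, because any element of $G$ below an element of $V_1$ lies in $V_1$.

For $a=1,2$, let $M_a\subseteq\mathcal B$ be the independent cover of $G_a$. By $(*)$, each member of $M_a$ has a private transition in $V_a$. That transition remains private in $M_1\cup M_2$. So $M_1\cup M_2$ is an independent cover of $G$ with at least two members. But $\{G\}$ is another independent cover, a contradiction.

Thus $\mathcal B$ consists of limit transitions. Conversely, let $F$ be a limit transition. By Lemma 3.3(2), its only independent cover by limit transitions is $\{F\}$. Hence $F\in\mathcal B$. ∎

**Proof of Theorem 3.6.** By Lemma 3.3(1), the maps $\mathrm{nf}$ and $\bigcup$ are mutually inverse bijections between $\mathbf S(X)_k$ and $\mathbf L(X)_k$. By Definition 3.5,
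$$\mathrm{nf}(A)\cdot a=\mathrm{nf}(A\cdot a),\qquad \mathbf L(h)(\mathrm{nf}(A))=\mathrm{nf}(\mathbf S(h)(A)).$$
So $\mathbf L$ inherits the algebra and functor laws from $\mathbf S$, and $\mathrm{nf}$ is a natural isomorphism. The assignments $\alpha\mapsto\mathrm{nf}\circ\alpha$ and $\gamma\mapsto\bigcup\circ\,\gamma$ give inverse functors on coalgebras. The statements about finality follow from Proposition 2.3.

If there is no infinite descending chain over $X$, then $A={\uparrow}\min A$ for every $A\in\mathbf S(X)$. Lemma 3.3(3) identifies $\mathbf L(X)$ with $\mathbf N(X)$. The equation $\min{\uparrow}B=\min B$ shows that the actions of contexts and homomorphisms agree. ∎

## Appendix C. Proofs of Section 4

**Proof of Lemma 4.2.** (1) Homomorphisms preserve the equations in Definition 4.1, and hence preserve $\approx$. If $e\in\mathrm{Sil}_j$, then $id_j\approx e$ in $\mathrm{Fr}_j$. Applying the homomorphism $id_j\mapsto x$ gives $x\approx x\cdot e$. For the last claim, take $c=id$ in Definition 4.1.

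(2) Let $A\approx A'$ in $\mathbf S(X)$, and let $(c,o,x)\in A$ with $x\in X_j$. Choose a rule $(d,e)$ for the label $(c,o,j)$ with $A\cdot c\cdot d=A'\cdot c$ and $e$ silent. Saturation gives $(c;d,o,x\cdot e)\in A$, and $x\cdot e=x$. Therefore
$$(id,o,x)\in A\cdot c\cdot d=A'\cdot c,$$
that is, $(c,o,x)\in A'$. By symmetry, $A=A'$.

(3) Let $q:Z\to Q$ be the quotient by the congruence generated by the pairs $(z,z\cdot e)$ with $e$ silent. By (2), $\mathbf S(Q)$ is separated. By (1), the homomorphism $\mathbf S(q)\circ\zeta$ identifies the generating pairs, so it factors through $q$. This makes $q$ a coalgebra morphism.

Following $q$ with the final morphism gives the identity of $Z$, so $q$ is injective. Hence silent contexts act as identities on $Z$. By (2), $Z\cong\mathbf S(Z)$ is separated. ∎

To prove Theorem 4.3, we keep states apart by giving them moves to private markers. The markers must themselves be fixed by as few contexts as possible, and we obtain them by transfinite induction. Fix $o_0\in O$.

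**Lemma C.1.** Let $Y$ be a $\lambda$-small algebra. Let $\Gamma$ be a $\lambda$-small set of triples $(y,o,z)$ with $y$ in $Y$, $o\in O$ and $z$ in $Z$. Let $\widehat\Gamma$ consist of the triples $(y\cdot d,o',z\cdot e)$ obtained by applying a rule of $\Phi$ to a triple of $\Gamma$. Then there is a homomorphism $h_\Gamma:Y\to Z$ such that
$$h_\Gamma(y)\xrightarrow{o}z\quad\text{iff}\quad(y,o,z)\in\widehat\Gamma.$$

*Proof.* The set $\widehat\Gamma$ is $\lambda$-small, contains $\Gamma$ and is closed under $\Phi$. Hence
$$y\mapsto\{(c,o,z)\mid(y\cdot c,o,z)\in\widehat\Gamma\}$$
is a homomorphism $Y\to\mathbf S(Z)$. Compose it with $\zeta^{-1}$. ∎

**Lemma C.2.** For every $\lambda$-small set $B$ of behaviours, there is a behaviour $r$ with $r\cdot\mathbf C\cap B=\emptyset$.

*Proof.* We define nonempty $\lambda$-small subalgebras $W_\sigma\subseteq Z$, for $\sigma<\lambda^+$, by recursion. Put $W_{<\sigma}=\bigcup_{\tau<\sigma}W_\tau$. Apply Lemma C.1 to the terminal algebra, with all the triples $(y,o_0,z)$ such that $z\in W_{<\sigma}$. Let $W_\sigma$ be the image of the resulting homomorphism. Since $W_{<\sigma}$ is a subalgebra, the set of successors of each element of $W_\sigma$ is exactly $W_{<\sigma}$.

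The $W_\sigma$ are pairwise disjoint. Otherwise, take $z$ lying in two of them, and let $\sigma$ be least with $z\in W_\sigma$. As $z$ also lies in a later one, $z$ is its own successor. Then $z\in W_{<\sigma}$, contrary to the choice of $\sigma$.

Since there are $\lambda^+$ of these subalgebras, one of them misses $B$. Take $r$ in it. ∎

Call a family $E$ *realizable* if, for every sort $j$ and every $\lambda$-small set $B$ of behaviours, there is $m\in Z_j$ such that
$$m\cdot\mathbf C\cap B=\emptyset\qquad\text{and}\qquad\{e\in\mathbf C[j,j]\mid m\cdot e=m\}\subseteq E_j.$$

**Lemma C.3.** Let $\mathcal E$ be a $\lambda$-small, possibly empty, set of realizable families. Let $Y$ be a $\lambda$-small algebra and $B$ a $\lambda$-small set of behaviours. Then there is a homomorphism $h:Y\to Z$ whose image avoids $B$ and such that $h(y)=h(y')$ implies $y\approx_E y'$ for every $E\in\mathcal E$.

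*Proof.* A *task* is a tuple $\theta=(E,y,o,j)$ with $E\in\mathcal E$, $y$ in $Y$, $o\in O$ and $j$ a sort. There are at most $\lambda$ tasks. Well-order them, and choose recursively a marker $m_\theta\in Z_j$ for each task $\theta$ so that:

- every context that fixes $m_\theta$ lies in $E_j$;
- the subalgebra $m_\theta\cdot\mathbf C$ is disjoint from those generated by the earlier markers.

This is possible by realizability, since the set to be avoided is $\lambda$-small at each stage. By Lemma C.2, choose $r$ such that $r\cdot\mathbf C$ avoids all the subalgebras $m_\theta\cdot\mathbf C$ and all the successors of elements of $B$. Put
$$\Gamma=\{(y,o,m_\theta)\mid\theta=(E,y,o,j)\text{ a task}\}\ \cup\ \{(y,o_0,r)\mid y\text{ in }Y\},$$
and let $h=h_\Gamma$. Each $h(y)$ has the successor $r$, so $h(y)\notin B$.

Suppose that $h(y)=h(y')$, with $y,y'$ of sort $k$. Fix $E\in\mathcal E$ and a label $(c,o,j)$ with $c:k\to i$. Let $\theta=(E,y\cdot c,o,j)$. Then
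$$h(y'\cdot c)=h(y\cdot c)\xrightarrow{o}m_\theta,$$
so $(y'\cdot c,o,m_\theta)\in\widehat\Gamma$.

The subalgebras generated by $r$ and by the markers are pairwise disjoint. So this triple can arise only from $(y\cdot c,o,m_\theta)\in\Gamma$. Hence there is a rule $(d,e):(i,o,j)\to(i,o,j)$ with
$$y\cdot c\cdot d=y'\cdot c\qquad\text{and}\qquad m_\theta\cdot e=m_\theta.$$
The second equation gives $e\in E_j$. Thus $y\sqsubseteq_E y'$, and the converse follows by symmetry. ∎

**Proof of Theorem 4.3.** For $\sigma<\lambda^+$, define the decreasing sequence of families
$$E^\sigma=\bigcap_{\tau<\sigma}\Psi(E^\tau),$$
where $E^0_j=\mathbf C[j,j]$. We show by induction that each $E^\sigma$ is realizable.

Given $j$ and $B$, apply Lemma C.3 to $Y=\mathrm{Fr}_j$ and $\mathcal E=\{E^\tau\mid\tau<\sigma\}$. Put $m=h(id_j)$. The subalgebra $m\cdot\mathbf C$ is the image of $h$, so it avoids $B$. If $m\cdot e=m$, then $h(e)=h(id_j)$. Hence $id_j\approx_{E^\tau}e$ for all $\tau<\sigma$, which says that $e\in E^\sigma_j$. This completes the induction.

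There are at most $\lambda$ contexts, so $E^{\sigma+1}=E^\sigma$ for some $\sigma<\lambda^+$. Then $E^\sigma\subseteq\Psi(E^\sigma)$, and therefore $E^\sigma\subseteq\mathrm{Sil}$. It follows that $\mathrm{Sil}$ is realizable.

Now apply Lemma C.3 to the given algebra $Y$, with $\mathcal E=\{\mathrm{Sil}\}$. We obtain a homomorphism whose kernel is contained in $\approx$. The reverse inclusion follows from Lemma 4.2(1) and (3). Finally, subalgebras of the separated algebra $Z$ are separated, which gives the last assertion. ∎

**Proof of Corollary 4.4.** Whether $y\approx y'$ holds depends only on the subalgebra generated by $y$ and $y'$. Every finitely generated subalgebra $Y\subseteq X$ is $\lambda$-small. By Theorem 4.3, $\approx$ is a congruence on each such $Y$, and $Y/{\approx}$ embeds in $Z$. Hence $\approx$ is a congruence on $X$. Moreover, every finitely generated subalgebra of $X/{\approx}$ is separated, so $X/{\approx}$ is separated.

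Silent contexts act as identities on separated algebras, by Lemma 4.2(1). So $\mathbf S$ preserves $\mathbf{Sep}$, by Lemma 4.2(2). The coalgebra $Z$ is separated and remains final.

For a coalgebra $(X,\alpha)$ and the quotient map $q:X\to X/{\approx}$, the homomorphism $\mathbf S(q)\circ\alpha$ has a separated codomain. It therefore factors through $q$, which gives the required coalgebra on $X/{\approx}$. ∎

## Appendix D. Proofs of Section 5

**Proof of Lemma 5.2.** *Chains.* If $(t_n)$ is a chain pattern, then $A={\uparrow}\{t_n\mid n\ge0\}$ is nonempty and $\min A=\emptyset$. Conversely, any element of $A\setminus{\uparrow}\min A$ is dominated by another element of that set. If the set is nonempty, iteration gives a chain pattern. Lemma 3.3(3) now gives the claim.

*Trees.* Let $(t_w)$ be a tree pattern and let $A={\uparrow}\{t_w\mid w\in K\}$. The transitions $t_{w0}$ and $t_{w1}$ have no common lower bound in $A$, since no word extends both $w0$ and $w1$. Every element of $A$ lies above some $t_w$, so none is unbranched. By Lemma 3.3(2), $A$ has no independent cover by limit transitions.

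Conversely, suppose that $\mathrm{nf}(A)$ is not independent. Then $\mathrm{Ess}(A)$ does not cover $A$. Choose an uncovered $t_\varepsilon\in A$. No element of $A$ below $t_\varepsilon$ is unbranched. We can therefore choose, recursively, elements $t_{w0},t_{w1}\in A$ below $t_w$ with no common lower bound in $A$.

Suppose that $t_v\vdash t_w$ with $w\not\le v$. Some extension $v'$ of $v$ is incomparable with $w$. If $u$ is the longest common prefix of $v'$ and $w$, then $t_{v'}$ is below both $t_{u0}$ and $t_{u1}$. This is impossible, so $(t_w)$ is a tree pattern. ∎

**Lemma D.1.** There is a strict $K$-diagram iff some algebra has a $K$-pattern. There is an observably strict $K$-diagram iff some separated algebra has a $K$-pattern, iff $Z$ has one.

*Proof.* A strict diagram gives a pattern over $U$. An observably strict diagram gives a pattern over $U/{\approx}$. The algebra $U$ is $\lambda$-small, so $U/{\approx}$ embeds in $Z$ by Theorem 4.3. Embeddings preserve patterns, and $Z$ is separated.

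Conversely, let $(s_w)$ be a pattern over $X$. Choose steps witnessing $s_{wa}\vdash s_w$. They form a diagram, and there is a homomorphism $U\to X$ sending each generic transition $t_w$ to $s_w$. If $t_v\vdash t_w$, then $s_v\vdash s_w$, and so $w\le v$. Thus the diagram is strict. If $X$ is separated, the homomorphism factors through $U/{\approx}$, and the same argument shows that the diagram is observably strict. ∎

**Proof of Theorem 5.4.** (1) If there is no strict $K$-diagram, apply Lemmas D.1 and 5.2. Otherwise, some algebra $X$ has a $K$-pattern, say of sort $k$. It remains a pattern over $X+\mathrm{Fr}_k$. By the proof of Lemma 5.2, its upward closure $A$ has a normal form that lacks the property in question. Define a coalgebra on $X+\mathrm{Fr}_k$ by sending every element of $X$ to $\emptyset$ and the generator $id_k$ to $A$. The generator is the required state.

(2) Since $\zeta$ is bijective, the transition sets of behaviours are exactly the members of $\mathbf S(Z)$. Apply Lemmas 5.2 and D.1. ∎

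**Proof of Theorem 5.5.** Let $\mathcal A$ be either the category of all algebras or $\mathbf{Sep}$. By Lemma D.1, the respective condition on diagrams says that no member of $\mathcal A$ has a chain pattern. In the first case this is normalizability. If the condition holds, all the conclusions follow from Theorem 3.6 and Corollary 4.4.

Suppose instead that $X\in\mathcal A$ has a chain pattern $t_n=(c_n,o_n,x_n)$, with $x_n$ of sort $j_n$. Let $G_j$ be the free object of $\mathcal A$ on a generator of sort $j$, namely $\mathrm{Fr}_j$ or $\mathrm{Fr}_j/{\approx}$. The category $\mathcal A$ is closed under disjoint unions, by the last claim of Lemma 4.2(1). Let
$$Y=\Big(\sum_n G_{j_n}\Big)+G_{j_0},$$
with generators $y_n$ and $y'$. Let $M$ consist of all transitions equivalent to some $(c_n,o_n,y_n)$ or to $(c_0,o_0,y')$. Derivations stay within a summand, so $M\in\mathbf N(Y)$.

Define $h:Y\to X+G_{j_0}$ by $y_n\mapsto x_n$ and $y'\mapsto y'$. Define $g:X+G_{j_0}\to X$ as the identity on $X$, with $y'\mapsto x_0$.

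Every member of $g(h(M))$ is equivalent to some $t_n$, and is thus dominated by $t_{n+1}\in g(h(M))$. Hence
$$\mathbf N(g\circ h)(M)=\emptyset.$$
On the other hand, $\mathbf N(h)(M)$ is the equivalence class of $(c_0,o_0,y')$. So $\mathbf N(g)(\mathbf N(h)(M))$ is the equivalence class of $t_0$, which is nonempty. Therefore $\mathbf N$ does not preserve composition. ∎

**Proof of Theorem 5.6.** Take a strict chain with generic algebra $U$. None of its steps is an identity, so each has the form $(e_n,e_n)$ with $e_n\in D$. The observation is constant along the chain, $j_n$ is the codomain of $c_n$, and $c_N;e_{N,n}=c_n$.

We first show that
$$x_{n+1}\notin x_n\cdot\mathbf C\qquad\text{for every }n.\tag{2}$$
Suppose that $x_{n+1}=x_n\cdot g$. By (1), there is $N>n$ with $e_{N,n};g=e_{N,n+1}$. The right side lies in $D$, so $g\in D$. Precomposing with $c_N$ gives $c_n;g=c_{n+1}$. The step $(g,g)$ then witnesses $t_n\vdash t_{n+1}$, contrary to strictness.

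Now form the tree diagram whose label and step at a word $w$ are those of the chain at $|w|$. Let $V$ be its generic algebra, with generators $y_w$. We claim that $y_w\notin y_v\cdot\mathbf C$ whenever $w\not\le v$.

Let $n$ be the length of the longest common prefix of $w$ and $v$. Let $w'$ be the prefix of $w$ of length $n+1$. Glue two copies of $U$ along the subalgebra $x_n\cdot\mathbf C$. Send $y_u$ to $x_{|u|}$ in the second copy if $w'\le u$, and to $x_{|u|}$ in the first copy otherwise. This respects the defining equations of $V$. Indeed, the only equation involving both copies links $w'$ to its parent, whose image $x_n$ is shared.

The resulting homomorphism maps $y_v\cdot\mathbf C$ into the first copy. It maps $y_w$ to $x_{|w|}$ in the second copy. This element is not shared, by (2) and because $x_{n+1}\in x_{|w|}\cdot\mathbf C$. The claim follows.

Finally, suppose that the generic transition at $v$ derives the one at $w$ over $V/{\approx}$. Then $y_v\cdot g\approx y_w$ for some $g$. Lemma 4.2(1) gives $y_w\in y_v\cdot\mathbf C$, so $w\le v$. The tree is therefore observably strict. The last assertion of the theorem follows from Theorem 5.4 and Lemma 3.3(2). ∎

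## Appendix E. Proofs of Section 6

**Proof of Proposition 6.1.** (1) Since $\mathrm{nf}$ is injective, $P_{n+1}$ is the kernel of the homomorphism $\mathbf S(q_n)\circ\alpha$, and hence is a congruence. It relates two states exactly when they match each other's saturated transitions with equal labels and $P_n$-related targets. By induction, ${\sim}\subseteq P_{n+1}\subseteq P_n$. If $P_{n+1}=P_n$, then $P_n$ is a saturated bisimulation, so it equals $\sim$.

(2) Each $h(F)$ is a limit transition, and it is ordinary if $F$ is. These sets cover $h(\alpha(p))$.

A directed set contained in a finite union of saturated sets is contained in one of them. Otherwise, choose for each saturated set an element of the directed set outside it. A common lower bound of the chosen elements would lie in none of the saturated sets.

Hence the inclusion-maximal sets among the $h(F)$ form an independent cover. By Lemma 3.3(2), this cover is the normal form. ∎
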